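\documentclass{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M_{\mathtt{SFT}}}
\newcommand{\Lat}{\mathcal L}
\newcommand{\DNR}{\mathrm{DNR}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\define}[1]{\textbf{#1}}

\title{Prescribing the Medvedev degrees of SFTs on a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every nonempty effectively closed set $P$ we construct a recursively presented amenable group whose subshifts of finite type attain exactly the lattice of Medvedev degrees generated by zero and the degrees of the nonempty clopen subsets of $P$. We also construct an amenable group with decidable word problem in which this lattice is attained and cofinal. In particular, the class of degrees attained on a group can lie strictly between the trivial class and the class of all $\Pi^0_1$ degrees.
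\end{abstract}

\maketitle

\section{Introduction}

A set $X\subset\{0,1\}^\NN$ can be read as the problem of producing one of its elements. One writes $\m(X)\le\m(Y)$ when a single algorithm turns every element of $Y$ into an element of $X$. The resulting equivalence classes are the \define{Medvedev degrees}. They form a distributive lattice, whose least element $\mathbf 0$ is the degree of the sets with a computable element. The degrees of nonempty effectively closed sets are the $\Pi^0_1$ degrees, and among them there is a largest one, $\mathbf 1$.

For a finitely generated group $G$, let $\M(G)$ be the set of degrees of its nonempty subshifts of finite type (SFTs). Barbieri and Carrasco-Vargas~\cite{BC} posed the problem of determining this set. It consists of $\Pi^0_1$ degrees when $G$ is recursively presented, and equals $\{\mathbf 0\}$ when $G$ is virtually free. It contains all $\Pi^0_1$ degrees for $\ZZ^2$ by Simpson~\cite{Simpson}, for polycyclic groups that are not virtually cyclic and for several other classes by~\cite{BC}, and for cocompact Fuchsian groups by recent work of Barbieri, Carrasco-Vargas and Toussaint~\cite{BCT}.

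These results suggest that local rules on a group can enforce either every computation or none. This dichotomy is part of~\cite[Conjecture 6.2]{BC}, and the authors of~\cite{BCT} point out that they know no recursively presented group between the two extremes. We show that there are many such groups, and that their degrees can be chosen in advance.

Let $P\subset\{0,1\}^\NN$ be closed and nonempty. For a binary word $\sigma$, let $P_\sigma$ be the set of elements of $P$ that begin with $\sigma$. Let $\Lat(P)$ be the lattice generated by $\mathbf 0$ and the degrees of the nonempty sets $P_\sigma$.

\begin{thmx}\label{A}
For every nonempty closed set $P\subset\{0,1\}^\NN$ there is a finitely generated amenable group $G_P$ such that $\M(G_P)=\Lat(P)$. If $P$ is effectively closed, then $G_P$ is recursively presented.
\end{thmx}

Thus every nonzero $\Pi^0_1$ degree is the least nonzero degree of some recursively presented group. For concrete examples, let $\DNR_k$ be the set of $f\colon\NN\to\{0,\dots,k-1\}$ such that, for every $e$, the $e$-th program does not output $f(e)$ on input $e$. Then $\mathbf 1=\m(\DNR_2)>\m(\DNR_3)>\dots>\mathbf 0$, see~\cite{Jockusch,SimpsonMass}. As $\DNR_k$ is a product set, all its nonempty clopen subsets have the same degree. Hence each set $\{\mathbf 0,\m(\DNR_k)\}$ occurs, and disjoint unions give chains of every finite length.

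The groups in Theorem~\ref{A} store $P$ in their word problem. Our second result shows that the phenomenon does not depend on this.

\begin{thmx}\label{B}
For every nonempty effectively closed set $P\subset\{0,1\}^\NN$ there is a finitely generated amenable group $G$ with decidable word problem such that $\Lat(P)\subset\M(G)$, and every element of $\M(G)$ lies below an element of $\Lat(P)$.
\end{thmx}

For instance, for each $k\geq 3$ there is a group with decidable word problem whose hardest SFTs have degree exactly $\m(\DNR_k)$, which is neither $\mathbf 0$ nor $\mathbf 1$. The dichotomy also fails for finitely presented groups, by a much easier argument.

\begin{thmx}\label{C}
There is a finitely presented group $G$ with $\M(G)=\{\mathbf 0,\mathbf 1\}$.
\end{thmx}

We do not determine which further degrees occur in Theorem~\ref{B}. We also leave the dichotomy open for groups that are both finitely presented and have decidable word problem.

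The groups in Theorems~\ref{A} and~\ref{B} are (locally finite)-by-$\ZZ$. They contain elements $n_\sigma$, indexed by binary words, with $n_\sigma=n_{\sigma0}n_{\sigma1}$. A configuration that detects $n_\sigma$ must detect $n_{\sigma0}$ or $n_{\sigma1}$, and so computes an infinite branch. In Theorem~\ref{A} we keep this branch in $P$ by killing $n_\sigma$ when $P_\sigma$ is empty. In Theorem~\ref{B} we use instead a very long relation that places $n_\sigma$ in a fixed subgroup. The main work is to prevent any other SFT from being harder. We treat the SFTs one at a time, and either make each one empty or give it a family of configurations flexible enough to follow any branch.

The closest precedent is the group with decidable snake problem of Bartholdi and Salo~\cite{BS}, which is likewise built against all tilesets. Imposing finiteness on longer and longer blocks of conjugates is the method behind the amenable lacunary hyperbolic groups of~\cite{OOS}. Lemma~\ref{stationary} adapts the balance equations used to find periodic points on free groups~\cite{Piantadosi,CGG}, and the idea of Theorem~\ref{C} comes from Miller's group~\cite{Miller81}.

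Section~\ref{prelim} fixes conventions and Section~\ref{models} develops the common tools. Theorems~\ref{A} and~\ref{C} are proved in Section~\ref{secA}, and Theorem~\ref{B} in Section~\ref{secB}.

\section{Medvedev degrees of SFTs}\label{prelim}

Let $G$ be generated by a finite set $S$. A \define{rule} $B$ consists of a finite alphabet $\Sigma$ and sets $B_g\subset\Sigma^2$ for $g\in S$. It defines the SFT
\[X_B(G)=\{x\in\Sigma^G:(x(h),x(hg))\in B_g\text{ for all }h\in G,\ g\in S\}.\]
Every SFT is conjugate to one of this form. The degree of a subshift is the degree of its pullback to the free group on $S$, so algorithms query configurations on words. It is a conjugacy invariant. Products and disjoint unions realize joins and meets, so $\M(G)$ is a lattice containing $\mathbf 0$. See~\cite{BC} for these facts.

The following observation explains why clopen subsets appear in our theorems: the lattice $\{\mathbf 0,\m(P)\}$ cannot always be realized.

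\begin{proposition}
If $\M(G)$ has a largest element, then this element is not the meet of two strictly larger degrees.
\end{proposition}

\begin{proof}
Let $X$ be an SFT of largest degree, with $\m(X)=\m(Y)\wedge\m(Z)$. Take a computable map $X\to Y\sqcup Z$, and let $C$ be the preimage of $Y$, which is clopen in $X$. If every orbit meets $C$, we can search for a translate in $C$, so $\m(Y)\le\m(X)$. Otherwise the points whose orbits avoid $C$ form a nonempty SFT of degree at least $\m(Z)$, so $\m(Z)\le\m(X)$.
\end{proof}

\section{Finite models}\label{models}

Fix a nontrivial finite perfect group $L$, and let $F=L*\langle t\rangle$ with generating set $L\cup\{t\}$. Write $w^{(i)}=t^iwt^{-i}$ for the \define{shifts} of $w\in F$. The kernel $K$ of $F\to\langle t\rangle$ is the free product of the groups $L^{(i)}$. Let $K_r=\langle L^{(0)},\dots,L^{(r-1)}\rangle$. The groups $K$ and $K_r$ are perfect. Permutations act on the right.

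\subsection{Models and relations}

A \define{letter} on a nonempty finite set $\Omega$ is a homomorphism $L\to\Sym(\Omega)$. A \define{model} is a sequence $\alpha=(\alpha_i)_{i\in\ZZ}$ of letters on $\Omega$, or equivalently a homomorphism $\alpha\colon K\to\Sym(\Omega)$. Its \define{$r$-windows} are its subwords of length $r$, which we also view as homomorphisms on $K_r$. A model defines an action of $F$ on $\Omega\times\ZZ$ by
\[(\omega,i)t=(\omega,i+1),\qquad(\omega,i)l=(\omega\alpha_i(l),i)\quad(l\in L).\]
It \define{satisfies} $w\in K$ if $w$ acts trivially, that is, if $\alpha(w^{(i)})=1$ for all $i$.

Given a rule $B$, a \define{$B$-model} is a model with labelings $x_i\colon\Omega\to\Sigma$ such that
\[(x_i(\omega),x_{i+1}(\omega))\in B_t,\qquad(x_i(\omega),x_i(\omega\alpha_i(l)))\in B_l\]
for all $i,\omega,l$. If it satisfies a set $Z\subset K$, then reading the labels along an $F$-orbit gives a point of $X_B(F/\langle\!\langle Z\rangle\!\rangle)$. We call the pairs $(\alpha_i,x_i)$ \define{symbols}. A permutation $\pi$ of $\Omega$ acts on symbols by transport of structure, and hence on words of symbols; we write $w^\pi$. A $B$-model is \define{stationary} if a single permutation takes each symbol to the next. Stationary models are periodic.

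A \define{relation system} is a pair $(r,R)$, where $r\ge2$ and $R$ is a normal subgroup of finite index in $K_r$, specified by the finite quotient. Each labeled $r$-window of a $B$-model splits into $K_r$-orbits. The isomorphism classes of these labeled orbits are called \define{$r$-tiles}. All windows of a stationary model have the same set of tiles.

\begin{lemma}\label{stationary}
Let $B$ be a rule and $(r,R)$ a relation system.
\begin{enumerate}
\item One can compute the finite list of the sets of $r$-tiles of stationary $B$-models satisfying $R$, together with a model for each set.
\item This list is nonempty if $X_B(G)\neq\varnothing$ for some quotient $G$ of $F$ in which $R$ is trivial and $K$ has locally finite image.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to isomorphism, there are finitely many transitive $K_r/R$-sets with labelings $x_0,\dots,x_{r-1}$ obeying $B$. Let $v$ be a nonnegative vector indexed by these tiles. Forgetting the last, respectively the first, symbol splits each tile into $(r-1)$-tiles. Counting them defines integer linear maps $\partial^-$ and $\partial^+$. Call $v\neq0$ balanced if $\partial^-v=\partial^+v$.

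Counting the tiles in a window of a stationary model gives a balanced vector. Conversely, an integral balanced vector describes a word of $r$ symbols on some $\Omega$, with a permutation $\pi$ taking the first $r-1$ symbols to the last $r-1$. Applying the powers of $\pi$ to the first symbol extends this word to a stationary model. All its $r$-windows are isomorphic, so it is a $B$-model satisfying $R$. The existence of a balanced vector with a given support is a rational linear programming problem. This proves (1).

For (2), take $x\in X_B(G)$. Let $\Omega$ be the finite image of $K_{N+r}$ in $G$, acted on by right multiplication, and put $x_i(\omega)=x(\omega t^i)$ for $0\le i<N+r$. Let $v_i$ count the tiles in the window at position $i$, divided by $|\Omega|$. These vectors lie in a compact simplex that does not contain $0$ and does not depend on $N$, and $\partial^+v_i=\partial^-v_{i+1}$. Any limit point of $\frac1N\sum_{i<N}v_i$ as $N\to\infty$ is balanced.
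\end{proof}

\subsection{Coprimality}

Let $U$ be a perfect group and $\beta$ a homomorphism from $U$ to a finite group. A \define{simple quotient} of $\beta$ is an epimorphism from $U$ onto a simple group, necessarily nonabelian, that vanishes on $\ker\beta$. Two homomorphisms are \define{coprime} if they have no common simple quotient. Equivalently, the product of their kernels is $U$. The next lemma is classical and goes back to Hall~\cite{Hall}.

\begin{lemma}\label{hall}
Let $\beta_1,\dots,\beta_k$ be homomorphisms from a perfect group $U$ to finite groups.
\begin{enumerate}
\item Every simple quotient of $\beta_1\times\dots\times\beta_k$ is a simple quotient of some $\beta_i$.
\item Suppose the $\beta_i$ are divided into classes so that members of different classes are coprime. Given $w_j\in U$ for each class $j$, there is $w\in U$ with $\beta_i(w)=\beta_i(w_j)$ whenever $\beta_i$ is in class $j$.
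\end{enumerate}
\end{lemma}

\begin{proof}
If each $\ker\beta_i$ maps onto a nonabelian simple quotient of $U$, then so does their iterated commutator, which lies in their intersection. This proves (1). Hence the product of one class is coprime to the product of all the others, which gives (2).
\end{proof}

\subsection{Sensitive families}

\begin{definition}
A \define{$B$-family} is a nonempty finite set of words of symbols on some $\Omega$, called \define{blocks}, of equal length, all of whose bi-infinite concatenations are $B$-models. These concatenations, in all positions, are its models. It satisfies $w$ if all its models do. Its \define{group} $\Gamma\le\Sym(\Omega)$ is generated by all the letters in its blocks.

The family is \define{sensitive} if for every epimorphism $\theta$ from $\Gamma$ onto a simple group there are two blocks whose words of letters remain different after composing with $\theta$.

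A \define{refinement} is a sensitive family whose blocks are concatenations of old blocks, each containing every old block in a position other than the first or last.
\end{definition}

From an infinite sequence of successive refinements we can compute a model of all of them: start with any block, and keep extending it on both sides to a block of the next family.

\begin{lemma}[Separation]\label{separation}
Given a finite list of sensitive families, with repetitions allowed, and finitely many periodic models, one can compute a refinement of each family and an integer $r_0$ with the following properties for all $r\geq r_0$.
\begin{enumerate}
\item Each half of an $r$-window of a refined family, or of a periodic model, generates its whole group.
\item Each $r$-window of a refined family is coprime to all $r$-windows of the other refined families and of the periodic models.
\end{enumerate}
\end{lemma}

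\begin{proof}
Let $\ell_j$ be the block length of the $j$-th family. Choose distinct primes $p_j$, larger than all block lengths, all numbers of blocks and the periods of the given models. Let $u_j$ be a concatenation of $p_j$ blocks in which every block of the $j$-th family occurs. If $\theta$ maps the group of this family onto a simple group, then $\theta(u_j)^\infty$ has period $p_j\ell_j$. By sensitivity it does not have period $\ell_j$. Its least period is therefore a multiple of $p_j$.

Let $q$ be a common multiple of all $p_j\ell_j$ and of the given periods. The new blocks are the words $u_j^{10q}w$, where $w$ is an old block. They form a refinement. Let $r_0$ be at least $10q$ and at least four times every new block length. Then (1) holds.

Suppose two windows as in (2) have a common simple quotient, the first window coming from family $j$. Then they become the same word after applying epimorphisms $\theta,\theta'$ of their groups. Among the first $10q$ positions, each window is $q$-periodic except for at most one interruption of length at most $q$. So there is an interval of length $q$ on which neither is interrupted. It follows that $\theta(u_j)^\infty$ is a shift of some $\theta'(u_{j'})^\infty$ with $j'\ne j$, or of the image of a given periodic model. These have a period prime to $p_j$, a contradiction.
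\end{proof}

Say that a relation system $(r',R')$ is \define{$r_0$-tight} for a list of families if $R'$ is the intersection of the kernels of finitely many words of letters of length $r'$, each having an $r_0$-window that is trivial or has the same kernel as an $r_0$-window of one of the families.

\begin{lemma}\label{tight}
If $(r',R')$ is $r_0$-tight for the refined families of Lemma~\ref{separation}, then every model satisfying $R'$ is coprime to each of the given periodic models.
\end{lemma}

\begin{proof}
Let $\theta\colon K\to T$ be a common simple quotient. As it comes from a periodic model, each $r_0$-window of $\theta$ is onto $T$. As it vanishes on $R'$, Lemma~\ref{hall}(1) shows that $\theta|_{K_{r'}}$ factors through one of the words defining $R'$. So some $r_0$-window of $\theta$ is a simple quotient of a window of a family, contrary to Lemma~\ref{separation}(2).
\end{proof}

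We now produce sensitive families. The last step is Bochert's classical argument on supports of commutators.

\begin{lemma}\label{create}
Given $B$ and $(r,R)$, one can compute $k$ such that from any $k$ pairwise coprime periodic $B$-models satisfying $R$, one can compute a sensitive $B$-family satisfying $R$.
\end{lemma}

\begin{proof}
Restrict each model to one $K$-orbit. If $k$ exceeds three times the number of possible tiles, then four of the models share a tile in the window $[0,r)$. Take a disjoint union $\Omega$ of copies of these four, each accounting for a quarter of the points. This is a periodic $B$-model $w^\infty$, where $w$ starts at position $0$ and $|w|\ge r$. By Lemma~\ref{hall}, its group is $Q=Q_1\times\dots\times Q_4$, with $Q_j$ supported on the $j$-th quarter.

Let $\Pi\le\Sym(\Omega)$ be the stabilizer of the first $r$ symbols of $w$. Take as blocks the words $w^\pi$, $\pi\in\Pi$. They all begin with the same $r$ symbols, so each $r$-window of a concatenation occurs in some $(w^\infty)^\pi$. Hence they form a $B$-family satisfying $R$. Its group $\Gamma$ is generated by the groups $Q^\pi$.

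Suppose an epimorphism $\theta\colon\Gamma\to T$ witnesses that the family is not sensitive. Then $\theta(g^\pi)=\theta(g)$ for all $\pi\in\Pi$ and $g\in Q$, hence for all $g\in\Gamma$. So $\Gamma\Pi$ acts on $T$ by conjugation, and the kernel $N$ of this action contains $\Pi$.

We claim that $N$ is transitive. Pick a point of the shared tile, and a corresponding point in each copy. These lie in a single $N$-orbit $Y$, because $\Pi$ can exchange isomorphic tiles. The group $Q$ permutes the $N$-orbits, and each $Q_j$ fixes a point of $Y$. So $Y$ is $Q$-invariant. It meets every copy, whence $Y=\Omega$.

Choose $g\in\Gamma\setminus\ker\theta$ with smallest support $U$. Since $\theta(Q)=T$, some $Q_j$ has nontrivial image, so $|U|\le|\Omega|/4$. Choose a conjugate $g'$ of $g$ in $\Gamma$ with $[\theta(g),\theta(g')]\ne1$. Conjugating $g'$ by $N$ does not change $\theta(g')$. Averaging over $N$, we may thus assume that the supports of $g$ and $g'$ share at most $|U|^2/|\Omega|\le|U|/4$ points. Then $[g,g']\notin\ker\theta$ moves at most $3|U|/4$ points, a contradiction.
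\end{proof}

\section{Exact realization}\label{secA}

In this section $L=\Alt(5)$. Let $B_0,B_1,\dots$ be a computable list of all rules. We first run a computable construction that does not depend on $P$.

\subsection{The construction}

At the beginning of stage $s$ we have:
\begin{itemize}
\item a relation system $(r,R)$ and a finite list of sensitive families satisfying $R$;
\item elements $n_\sigma\in K_r$ for $|\sigma|\le s$, with $n_\sigma=n_{\sigma0}n_{\sigma1}$ for $|\sigma|<s$;
\item for each family a \define{type} $D\subset\{0,1\}^s$, such that it satisfies $Z_D=\{n_\sigma:\sigma\in\{0,1\}^s\setminus D\}$.
\end{itemize}
Refinements keep their type. To \define{widen} to $r'>r$ is to replace $(r,R)$ by $(r',R')$, where $R'$ consists of the elements of $K_{r'}$ satisfied by all the families. Then $R\subset R'$, and $(r',R')$ is $r_0$-tight for every $r_0\le r'$.

We start with $n_\varepsilon\in L\setminus\{1\}$ and one \define{initial family}, of type $\{\varepsilon\}$. It lives on $\Omega=L$ and has labels $x(\omega)=\omega$. Its blocks have length one, and are the right regular action composed with the inner automorphisms of $L$. It is sensitive, and $n_\varepsilon$ acts without fixed points in its models. We take $r=2$, and let $R$ be the set of elements of $K_2$ that it satisfies.

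\medskip\noindent\textbf{Step 1 (treating $B_s$).} For each $D\subset\{0,1\}^s$ in turn, we reach one of two outcomes:
\begin{enumerate}
\item[(a)] a sensitive $B_s$-family of type $D$ is added to the list;
\item[(b)] after refining and widening, no stationary $B_s$-model satisfies $R\cup Z_D$.
\end{enumerate}
Suppose we have found $j\ge0$ pairwise coprime stationary $B_s$-models satisfying $R\cup Z_D$. Tentatively apply Lemma~\ref{separation} to the families and these models, and widen to $(r',R')$ with $r'\ge r_0$. Apply Lemma~\ref{stationary} to the normal closure of $R'\cup Z_D$ in $K_{r'}$. If there is no model, keep the changes; this is outcome (b). Otherwise undo them. By Lemma~\ref{tight}, the model just found is coprime to the previous $j$. After boundedly many rounds, Lemma~\ref{create} gives outcome (a).

Let $\mathcal D_s$ be the collection of those $D$ with outcome (a).

\medskip\noindent\textbf{Step 2 (splitting).} Replace each family of type $D$ by one copy for each map $c\colon D\to\{0,1\}$, and give this copy the type $\{\sigma c(\sigma):\sigma\in D\}$. Separate all the copies by Lemma~\ref{separation}, and widen so that $r\ge r_0$.

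For $|\sigma|=s$, Lemma~\ref{hall}(2) gives $n_{\sigma0}\in K_r$ which agrees with $n_\sigma$ on all $r$-windows of the families whose type contains $\sigma0$, and is trivial on those of the other families. We find it by search, and put $n_{\sigma1}=n_{\sigma0}^{-1}n_\sigma$. All requirements for stage $s+1$ now hold. Moreover, if the type of a family contains $\sigma j$, then $n_{\sigma j}$ acts in its models as $n_\sigma$ does.

\medskip
Given a family of type $D$ and sequences $p_\sigma\in\{0,1\}^\NN$ extending the words $\sigma\in D$, we can \define{follow} the family along them. At each splitting we choose the copy whose type consists of prefixes of these sequences. This gives successive refinements, and so a model computable from $(p_\sigma)_{\sigma\in D}$. It satisfies every relation system of the construction.

\subsection{The degrees of the resulting groups}

\begin{proof}[Proof of Theorem~\ref{A}]
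Let $G_P$ be the quotient of $F$ by all relation systems of the construction and by all $n_\sigma$ with $P_\sigma=\varnothing$. Since $r\to\infty$, the image of $K$ is locally finite, so $G_P$ is amenable. If $P$ is effectively closed, the words $\sigma$ with $P_\sigma=\varnothing$ are recursively enumerable by compactness, so $G_P$ is recursively presented.

Say that $w$ \define{moves} a configuration $x$ if $x(gwh)\neq x(gh)$ for some $g,h\in G_P$. This is semidecidable from $x$. The elements that do not move $x$ form a normal subgroup $N_x$. If $n_\sigma$ moves $x$, then $P_\sigma\ne\varnothing$, and $n_{\sigma0}$ or $n_{\sigma1}$ moves $x$. Searching repeatedly, we obtain:
\begin{equation}\label{decode}
\text{from $\sigma$ and any $x$ moved by $n_\sigma$, one can uniformly compute a point of $P_\sigma$.}
\end{equation}

We claim that $X_{B_s}(G_P)$ is Medvedev equivalent to
\[\bigsqcup_{D\in\mathcal D_s}\ \prod_{\sigma\in D}P_\sigma,\]
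where an empty product is a computable point.

Given $D\in\mathcal D_s$ and $p_\sigma\in P_\sigma$ for $\sigma\in D$, follow the family added for $D$ along these sequences. Let $P_\tau=\varnothing$. If $|\tau|\ge s$, the resulting model satisfies $n_\tau$, because $\tau$ is not a prefix of any $p_\sigma$. If $|\tau|<s$, it satisfies $n_\tau$ because $n_\tau$ is a product of elements $n_{\tau'}$ with $\tau'$ of length $s$ extending $\tau$. So we have computed a point of $X_{B_s}(G_P)$.

Conversely, let $x\in X_{B_s}(G_P)$, and let $D_x$ be the set of $\sigma\in\{0,1\}^s$ such that $n_\sigma$ moves $x$. The configuration $x$ descends to $G_P/N_x$, where $Z_{D_x}$ and all relation systems are trivial. By Lemma~\ref{stationary}(2), outcome (b) did not occur for $D_x$. So $D_x\in\mathcal D_s$. Enumerate $D_x$ until the part enumerated contains some $D\in\mathcal D_s$, and apply~\eqref{decode} to each $\sigma\in D$. This proves the claim, and hence $\M(G_P)\subset\Lat(P)$.

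Finally, let $P_\sigma\neq\varnothing$, and consider the SFT
\[Y_\sigma=\{x\in L^{G_P}:x(g)\ne x(gn_\sigma)\text{ for all }g\}.\]
By~\eqref{decode}, $\m(P_\sigma)\le\m(Y_\sigma)$. Following the initial family along $p\in P_\sigma$ gives a model in which $n_\sigma$ acts as $n_\varepsilon$, and thus a point of $Y_\sigma$. So $\m(Y_\sigma)=\m(P_\sigma)$. Since $\M(G_P)$ is a lattice containing $\mathbf 0$, it equals $\Lat(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $P$ effectively closed of degree $\mathbf 1$. By Higman's theorem~\cite{Higman}, $G_P$ embeds in a finitely presented group. Given any nontrivial element $w$ of a finitely presented group, that group embeds in a finitely presented group normally generated by $w$~\cite[Lemma 3.6]{Miller92}. We have $n_\varepsilon\neq1$ in $G_P$ since $Y_\varepsilon\neq\varnothing$. So $G_P$ embeds in a finitely presented group $G$ normally generated by $n_\varepsilon$.

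Every nonconstant configuration on $G$ is moved by $n_\varepsilon$, and computes a point of $P$ as in~\eqref{decode}. So a nonempty $G$-SFT has degree $\mathbf 0$ if it has a constant point, and degree $\mathbf 1$ otherwise. The condition $x(g)\neq x(gn_\varepsilon)$ on three symbols defines one of the second kind.
\end{proof}

\section{Groups with decidable word problem}\label{secB}

Now let $L=A\times A'$, where $A$ and $A'$ are copies of $\Alt(5)$. Put $H=\langle A',t\rangle$ and $K'=K\cap H$. Restricting the letters of a model or family to $A'$ gives its \define{$H$-part}, to which Section~\ref{models} applies with $A'$ in place of $L$.

A family is \define{good} if both it and its $H$-part are sensitive. The refinements in the proof of Lemma~\ref{separation} preserve goodness and separate the $H$-parts at the same time. Likewise, for good families Lemma~\ref{tight} also gives coprimality of the $H$-parts. A model or family \define{absorbs} $n\in K$ if it satisfies $nh^{-1}$ for some $h\in K'$.

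An \define{episode} is a model with only finitely many nontrivial letters. Let $\iota$ be the episode whose only nontrivial letter is the action $\lambda\colon L\to A'=\Alt(5)$ on five points, at position $0$. A relation system $(r,R)$ is \define{witnessed} if it comes with a finite set $\mathcal E\ni\iota$ of episodes such that $R$ consists of the elements of $K_r$ satisfied by all of them.

In this situation, take the product of the finitely many shifts of members of $\mathcal E$ that are nontrivial on $K_r$, and let its image $\Lambda$ act on itself. This gives an episode $\kappa$ on $\Lambda$ that satisfies $R$, and in which $K_r/R$ acts freely. Note that $|\Lambda|$ is even.

\subsection{Long relations}

The next lemma replaces widening. It puts an element into $H$ without creating any short relation.

\begin{lemma}\label{widen}
Let $(r,R)$ be witnessed and satisfied by a finite list of families. Let $r_0\ge1$, and let $n\in K$ be satisfied by these families and by $\iota$. One can compute a witnessed relation system $(r',R')$ with $r'>r$, satisfied by the families and $r_0$-tight for them, such that $R'\cap K_r=R$ and $R'$ contains a shift of $nh^{-1}$ for some $h\in K'$.
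\end{lemma}

\begin{proof}
After shifting $n$, choose $c\ge r$ such that $n\in K_c$ and all nontrivial letters of $\kappa$ and of the members of $\mathcal E$ lie in $(-c,c)$.

\emph{Cutting models into episodes.} Let $\alpha$ be a model on $\Omega$ satisfying $R$. The models $\alpha\times\kappa$ and $1\times\kappa$ both restrict to free actions of $K_r/R$ on $\Omega\times\Lambda$. After conjugating the second, they therefore agree on $[0,r)$. Following either one up to position $r-1$ and the other from position $0$ on gives a model satisfying $R$.

Do this at $0$ to discard the left part of $\alpha$, and then at a position $\ell\ge10c$ to discard the right part. We get an episode $\alpha[\ell]$ on $\Omega\times\Lambda^2$ that satisfies $R$, is trivial outside $(-c,\ell+c)$, and equals $\alpha\times1\times1$ on $[c,\ell-c]$. If $\alpha$ is a model of one of the families, then $n^{(i)}$ is trivial in $\alpha[\ell]$ unless $|i|\le2c$ or $|i-\ell|\le2c$.

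By adding fixed points, place all these episodes and those of $\mathcal E$ on one finite set $\Delta$, independent of $\ell$. Call a letter \emph{ordinary} if it moves only points of $\Delta$.

\emph{A word that prints permutations.} For each $\gamma\in\Alt(\Delta)$ choose a set $\Delta_\gamma\supset\Delta$ and three actions of $A'$, with orbits of size at most $5$, that generate $\Alt(\Delta_\gamma)$. On $\{1,\dots,5k+1\}$ one can use the natural action on $\{1,\dots,5\}$ alone, on all the sets $\{5i+1,\dots,5i+5\}$, and on all the sets $\{5i+2,\dots,5i+6\}$. Take the sizes $|\Delta_\gamma|$ distinct and larger than $5|\Delta|$. We regard these actions as letters that are trivial on $A$, and call them \emph{special}.

Three ordinary or special letters, of which at most one is special, generate a group with orbits of size at most $5|\Delta|$. Such a group has no quotient $\Alt(\Delta_\gamma)$. By Lemma~\ref{hall} there is thus $u\in A'*A'*A'$ that is trivial on all these triples, and takes the value $\gamma$ on the triple chosen for $\gamma$.

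\emph{Adding special letters.} For each sign $\epsilon$ and each integer $|j|\le2c$, choose three numbers $d_{\epsilon,j,1},d_{\epsilon,j,2},d_{\epsilon,j,3}$. Take all these numbers distinct and of the form $100^kc$ with $k\geq1$, and let $d$ be the largest. Let $h$ be the product, over all $(\epsilon,j)$, of the word $u$ written in the copies of $A'$ at positions $\epsilon d_{\epsilon,j,k}$, $k=1,2,3$. Put $r'=10d+3r_0$ and $\ell=r'+2c$.

Modify each $\alpha[\ell]$ as follows. For $i=j$, place at the positions $i-d_{-,j,k}$ the triple chosen for the value of $n^{(i)}$. For $i=\ell+j$, do the same at the positions $i+d_{+,j,k}$. Modify the members of $\mathcal E$ in the first way only. Let $\mathcal E'$ consist of $\iota$ and these finitely many modified episodes, and let it witness $(r',R')$.

A $c$-window containing a special letter has no other nontrivial letter, so it factors through a window of $\iota$. Hence the modified episodes still satisfy $R$, and the values of the $n^{(i)}$ are unchanged. The nontrivial $r$-windows of the members of $\mathcal E$ are also unchanged. So $R'\cap K_r=R$.

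Differences of distinct pairs of our numbers differ by more than $4c$, and $\ell>d$. So if a factor of $h^{(i)}$ reads two special letters, it reads precisely the triple that was placed for this factor and this $i$. Thus $h^{(i)}$ and $n^{(i)}$ have the same value for all $i$, in every member of $\mathcal E'$. A shift of $nh^{-1}$ lies in $K_{r'}$, and hence in $R'$.

Each $r'$-window of a family has the same kernel as a window of some $\alpha[\ell]$ inside $[c,\ell-c]$, so the families satisfy $R'$. Finally, removing two intervals of length $2d$ cuts any member of $\mathcal E'$ into three pieces, each trivial or a piece of some $\alpha\times1\times1$. Every $r'$-window contains $r_0$ consecutive letters of one piece. This gives tightness.
\end{proof}

\subsection{Absorbing families}

An SFT may survive a long relation that is added well after we have treated it. We therefore need families that absorb in advance everything that a later model could absorb.

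\begin{lemma}\label{absorb}
Let $(r,R)$ be witnessed. Suppose two stationary $B$-models satisfying $R$ have the same set $\mathcal U$ of $r$-tiles, are coprime, and have coprime $H$-parts. One can compute a good $B$-family satisfying $R$ and a subgroup $R\le J\le K_r$ such that:
\begin{enumerate}
\item the family absorbs every element of $J$;
\item if $n\in K_r$ is absorbed by some stationary $B$-model whose set of $r$-tiles is $\mathcal U$, then $n\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be the disjoint union of the two models, on $\Omega=\Omega_1\sqcup\Omega_2$, and let $q>2r$ be a period of it. We work on $\Omega\times\Lambda\times\{1,\dots,5\}$, with labels read from the first coordinate. The sets $\{(\omega,\xi)\}\times\{1,\dots,5\}$ are called \emph{fibers}.

Let $z$ be the word of $\alpha\times1\times1$ on $[0,q)$. Obtain $z'$ from $z$ by letting $\lambda$ act on the third coordinate at position $r$. Obtain $z''$ from a high power of $z$ by running $\kappa$ on the second coordinate in the middle. Then $\beta=(zzz'z'')^\infty$ is a $B$-model satisfying $R$.

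\emph{Twisting.} Let $\Pi$ be generated by the following permutations:
\begin{enumerate}
\item[(i)] those that fix some labeled $(r-1)$-window of $z^\infty$;
\item[(ii)] those that permute the third coordinate uniformly over one orbit $O\subset\Omega\times\Lambda$ of the $r$-window of $z''$ where $\kappa$ acts freely, and fix all other points.
\end{enumerate}
Each generator $\rho$ fixes a labeled $(r-1)$-window of $\beta$.

Consider the directed graph whose vertices and edges are the labeled $(r-1)$-windows and $r$-windows of the models $\beta^\pi$, $\pi\in\Pi$, each recorded with its position modulo the period. Each $\beta^\pi$ is a closed walk, and $\beta^{\rho\pi}$ shares a vertex with $\beta^\pi$. So there is a closed walk from the initial vertex of $\beta$ through all the edges. Let $v$ be the word it spells. In any concatenation of $v,z,z'$, every $r$-window occurs in some $\beta^\pi$. These concatenations are therefore $B$-models satisfying $R$.

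Let $\Gamma$ and $\Gamma'$ be the groups generated by $v$ and by its $H$-part. They are generated by the $\Pi$-conjugates of $\beta(K)$ and of $\beta(K')$, so they are perfect and normalized by $\Pi$.

\emph{The groups $\Gamma$ and $\Gamma'$.} Comparing $z$ with $z'$ shows that $\Gamma'$ contains $1\times1\times\Alt(5)$. Commutators with generators (ii) give $\Alt(5)$ acting over a single orbit $O$. By freeness, $O$ meets each $\Omega\times\{\xi\}$ in at most one point. Permuting the third coordinate over $\Omega\times\{\xi\}$ is a generator (i). So further commutators give the alternating group of each single fiber.

Alternating groups on two overlapping sets of size at least $5$ generate the alternating group of the union. Hence the maximal sets $Y$ with $|Y|\geq5$ and $\Alt(Y)\le\Gamma'$ form a partition into unions of fibers. We call them \emph{classes}. They are permuted by $\Gamma'$ and by $\Pi$.

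Say that $\omega,\omega'\in\Omega$ are \emph{alike} if, in some $(r-1)$-window of $\alpha$, an isomorphism of labeled orbits takes $\omega$ to $\omega'$. For any $\xi,\xi'$, there is then a generator (i) that takes $(\omega,\xi,1)$ to $(\omega',\xi',2)$ and fixes $(\omega,\xi,3)$. So the class of a point depends only on its first coordinate, and alike points have the same class. In particular, $\Pi$ preserves each class.

The two models have the same tiles, so each class meets both $\Omega_1$ and $\Omega_2$. By coprimality, $\alpha(K')$ is the product of a group supported on $\Omega_1$ and a group supported on $\Omega_2$. Each factor permutes the classes and fixes a point in each, so it preserves each class. Since $\Gamma'$ is perfect, we conclude that
\[\Gamma'=\prod_{Y}\Alt(Y),\]
the product being over the classes. The same argument shows that $\Gamma$ is a product of alternating groups, over a possibly coarser partition.

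\emph{The subgroup $J$.} Let $J$ be the set of $n\in K_r$ such that $\alpha(n^{(i)})$ preserves each class for all $i$. For $n\in J$, the permutation $\beta(n^{(i)})$ acts coordinatewise and is even on the last two coordinates. As $|\Lambda|$ is even, it is even on each class. So $n$ takes values in $\Gamma'$ on all $r$-windows of all $\beta^\pi$.

To prove (2), let $\gamma$ be a stationary $B$-model with tile set $\mathcal U$. For a point $\eta$ of $\gamma$ and $i\in\ZZ$, choose $\omega\in\Omega$ corresponding to $\eta$ under an isomorphism of tiles in the window $[i,i+r)$. The choices for $i$ and $i+1$ are alike, so the class of $\omega$ depends only on $\eta$; call it $f(\eta)$. For $l\in A'$, the point $\eta\gamma_i(l)$ corresponds to $\omega\alpha_i(l)$. Hence $f$ is constant on $\gamma(K')$-orbits.

Suppose $\gamma$ absorbs $n\in K_r$. Given $\omega$ and $i$, choose $\eta$ corresponding to $\omega$ in the window at $i$. Then $\omega\alpha(n^{(i)})$ corresponds to $\eta\gamma(n^{(i)})$, which lies in the $\gamma(K')$-orbit of $\eta$. So it is in the class of $\omega$, and $n\in J$.

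\emph{The family.} Choose $N$ with $Nq>|v|+q$, and take the two blocks
\[v\,z^{3N}z'\,z^Nz'\,z^{3N}y\,z^{3N},\qquad y\in\{z,z'\}.\]
The simple quotients of $\Gamma$ and $\Gamma'$ are the restrictions to the parts of their partitions. Each distinguishes $z$ from $z'$, so the family is good.

It remains to prove (1). Let $n\in J$, and let $I$ be an interval that extends several block lengths on both sides of $[0,r)$. Consider the epimorphisms $\theta\circ\gamma$ on the subgroup of $K'$ generated by the positions in $I$, where $\gamma$ is a model of the family and $\theta$ is restriction to a class. Suppose two of them have the same kernel, so that $\theta\gamma=\phi\theta'\gamma'$ for an isomorphism $\phi$.

Mark the positions $i$ at which the letters of $\theta\gamma$ at $i$ and $i+q$ differ. Two consecutive marks are at distance exactly $Nq$ only along the factor $z'z^Nz'$. So $\gamma$ and $\gamma'$ have the same block boundaries. Looking at $v$ gives $\theta=\phi\theta'$ on $\Gamma'$. It follows that $\gamma$ and $\gamma'$ use the same blocks around $[0,r)$, and so $\theta\gamma(n)=\phi\theta'\gamma'(n)$.

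Thus the values $\theta\gamma(n)$ are consistent for epimorphisms with equal kernels. Epimorphisms with different kernels are coprime. By Lemma~\ref{hall}(2) there is $h\in K'$ with $\gamma(h)=\gamma(n)$ for all models $\gamma$ of the family.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}

Fix an enumeration of the words $\sigma$ with $P_\sigma=\varnothing$. We maintain a witnessed relation system $(r,R)$, a finite list of good families satisfying $R$, and elements $n_\sigma\in K_r$ with $n_\sigma=n_{\sigma0}n_{\sigma1}$. A family of type $D\subset\{0,1\}^s$ is now only required to \emph{absorb} each element of $Z_D$.

Start with $n_\varepsilon\in A\setminus\{1\}$ and the initial family of Section~\ref{secA} on $\Omega=A$, with $A'$ acting trivially. Take $r=2$, witnessed by $\iota$ and the $2$-windows of this family, extended by trivial letters. Widening now means applying Lemma~\ref{widen} with $n=1$. Stage $s$ has three steps.

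\medskip\noindent\textbf{Step 1 (treating $B_s$).} List the sets $\mathcal U$ of $r$-tiles of stationary $B_s$-models satisfying $R$, with a model $\alpha_{\mathcal U}$ for each. Initially no $\mathcal U$ is \emph{served}. Tentatively separate the families from all $\alpha_{\mathcal U}$, and widen to an $r_0$-tight system $(r',R')$. By Lemma~\ref{stationary}, decide whether some stationary $B_s$-model satisfying $R'$ has an unserved set $\mathcal U$ of $r$-tiles.

If none does, keep the changes and end the step. Otherwise undo them. By Lemma~\ref{tight}, we can apply Lemma~\ref{absorb} to this model and $\alpha_{\mathcal U}$. Add the resulting family with type $\{\sigma\in\{0,1\}^s:n_\sigma\notin J\}$, declare $\mathcal U$ served, and repeat. This terminates because there are finitely many $\mathcal U$.

\medskip\noindent\textbf{Step 2 (removing branches).} Consider in turn each $\sigma\in\{0,1\}^s$ that has a prefix enumerated by time $s$. Delete the families whose type contains $\sigma$. The remaining families absorb $n_\sigma$, and so does $\iota$. Separate the remaining families. The $H$-parts of their long windows are then coprime across families. They are also coprime to the windows of $\iota$, by Lemma~\ref{separation}(1), since those have at most one nontrivial letter.

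Lemma~\ref{hall}(2) therefore gives $h\in K'$ such that $n_\sigma h^{-1}$ is satisfied by all the families and by $\iota$. Find $h$ by search, and apply Lemma~\ref{widen} to $n_\sigma h^{-1}$.

\medskip\noindent\textbf{Step 3 (splitting).} Proceed as in Step 2 of Section~\ref{secA}. In a family whose type did not contain $\sigma$, the element $n_{\sigma0}$ acts trivially and $n_{\sigma1}$ acts as $n_\sigma$, so both are absorbed.

\medskip
Let $G$ be the quotient of $F$ by all relation systems of the construction. As before, it is (locally finite)-by-$\ZZ$. If $P_\sigma=\varnothing$, then at some stage all extensions of $\sigma$ of the current length are treated in Step 2. Hence
\begin{equation}\label{inH}
P_\sigma=\varnothing\ \Longrightarrow\ n_\sigma\text{ lies in the image of $H$ in $G$.}
\end{equation}

\emph{The word problem.} An element outside $K$ is nontrivial in $G$. Given $w\in K$, run the construction until a shift $w'$ of $w$ lies in $K_r$. We claim that $w$ is trivial in $G$ if and only if $w'\in R$. Indeed, if it is trivial, then it is in the normal closure of some later $R'$. It is then satisfied by the episodes witnessing $R'$, so $w'\in R'\cap K_r=R$.

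\emph{The lower bound.} For $P_\sigma\ne\varnothing$, let $Y_\sigma$ be the SFT of all $x\in A^G$ with
\[x(gh)=x(g)\quad\text{and}\quad x(gn_\sigma)\ne x(g)\qquad\text{for all }g\in G,\ h\in A'\cup\{t\}.\]
Let $x\in Y_\sigma$. If $x(gn_\tau)\neq x(g)$ for some $g$, then $P_\tau\neq\varnothing$ by~\eqref{inH}. Moreover, the same inequality holds for $\tau0$ at $g$, or for $\tau1$ at $gn_{\tau0}$. So $x$ uniformly computes a point of $P_\sigma$.

Conversely, follow the initial family along $p\in P_\sigma$. It is never deleted, and yields a point of $Y_\sigma$. Thus $\m(Y_\sigma)=\m(P_\sigma)$, and $\Lat(P)\subset\M(G)$.

\emph{The upper bound.} Suppose $X_{B_s}(G)\neq\varnothing$. Choose a relation system after stage $s$ that implies~\eqref{inH} for all $\sigma$ of length $s$. By Lemma~\ref{stationary}(2), some stationary $B_s$-model satisfies it. This model absorbs every $n_\sigma$ with $|\sigma|=s$ and $P_\sigma=\varnothing$. It also satisfies the system kept at the end of Step 1 of stage $s$, so its set of tiles was served in that step.

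By Lemma~\ref{absorb}(2), the type $D$ of the corresponding family contains only words $\sigma$ with $P_\sigma\ne\varnothing$. Given $p_\sigma\in P_\sigma$ for $\sigma\in D$, follow this family along these sequences. It is never deleted, so we compute a point of $X_{B_s}(G)$. Therefore
\[\m(X_{B_s}(G))\le\bigvee_{\sigma\in D}\m(P_\sigma)\in\Lat(P).\]
This completes the proof.\qed

\end{document}
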